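\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{defofA}{Construction of $A(n,q)$}
\newtheorem*{defofB}{Construction of $B_{r,\ell}(n)$}
\newtheorem*{defofC}{Construction of $C_j(n)$}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\simplex}{K_{k+1}^{(k)}}
\newcommand{\cd}[1]{\texttt{CliqueDisc}$_d$[#1]}

\title{The Tur\'an Density of the Simplex in Quasirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and S\'os asked how dense a $3$-uniform hypergraph with evenly spread edges can be if it
contains no tetrahedron. The answer was recently shown to be $1/2$. For $k$-uniform hypergraphs the
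problem becomes that of finding the density $\pi_{k-2}(\simplex)$ of Reiher, R\"odl, and Schacht,
which is known to lie between $1/2$ and $1-1/k$.

Our main result solves this problem asymptotically:
$\pi_{k-2}(\simplex) = 1 - (\ln k + O(\ln\ln k))/k$. Thus de Caen's conjecture on the Tur\'an density
of the simplex, which Pikhurko disproved, is true for quasirandom hypergraphs. We also prove that the
logarithm disappears under weaker forms of quasirandomness, and that the codegree Tur\'an density of
$\simplex$ is $1-k^{-1+o(1)}$.
\end{abstract}

\section{Introduction}

A central theme of extremal combinatorics is to find the edge density that forces a hypergraph to
contain a given subhypergraph. The known extremal constructions tend to have large independent sets,
and this led Erd\H{o}s and S\'os~\cite{ES} to ask what happens when the edges are spread evenly.
Their question ties Tur\'an theory to the study of quasirandom hypergraphs begun by Chung and
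Graham~\cite{CG}. The surveys of Keevash~\cite{Keevash} and Reiher~\cite{Reiher} describe the
classical and the quasirandom problems respectively.

Hypergraphs can be quasirandom in many inequivalent ways, and Lenz and Mubayi~\cite{LM} determined
the implications among the standard ones. Each notion has its own Tur\'an problem. Reiher, R\"odl,
and Schacht~\cite{RRS} introduced the resulting densities $\pi_j$, defined below, and raised the
problem of finding their values. The first case for complete hypergraphs is the \emph{simplex}
$\simplex$, the complete $k$-uniform hypergraph on $k+1$ vertices.

\begin{problem} \label{prob:main}
  \textbf{(Erd\H{o}s and S\'os~\cite{ES} for $k=3$; see~\cite{RRS} for the general setting)}
  Determine $\pi_{k-2}(\simplex)$, the largest density of a quasirandom $k$-uniform hypergraph that
  contains no simplex.
\end{problem}

We solve this problem asymptotically as $k \to \infty$.

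A \emph{$k$-graph} is a $k$-uniform hypergraph. For a $j$-graph $G$, let $\mathcal{K}_k(G)$ be the
family of $k$-sets all of whose $j$-subsets are edges of $G$. Let $1 \leq j \leq k-1$. We consider two
properties.

\begin{itemize}
  \item An $n$-vertex $k$-graph $H$ is \emph{$(d,\mu,j)$-dense} if every $j$-graph $G$ on $V(H)$
    satisfies
    \[
      |E(H) \cap \mathcal{K}_k(G)| \geq d\,|\mathcal{K}_k(G)| - \mu n^k.
    \]
  \item A sequence of $n$-vertex $k$-graphs $H_n$ satisfies \cd{$j$} if
    \[
      |E(H_n) \cap \mathcal{K}_k(G)| = d\,|\mathcal{K}_k(G)| + o(n^k)
    \]
    uniformly over all $j$-graphs $G$ on $V(H_n)$.
\end{itemize}

For a $k$-graph $F$, let $\pi_j(F)$ be the supremum of all $d$ such that, for every $\mu > 0$, there
are arbitrarily large $F$-free $(d,\mu,j)$-dense $k$-graphs. Each $\pi_j(F)$ is at most the ordinary
Tur\'an density $\pi(F)$. Since $\pi_{k-1}(F) = 0$ for every $F$ (see~\cite{RRS}), the strongest
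condition of interest is $j = k-2$. Our upper bounds on $\pi_j$ assume only the first property and
our constructions have the second, so the results hold for either one.

De Caen~\cite{deCaen83} proved that $1 - \pi(\simplex) \geq 1/k$, and Frankl and R\"odl~\cite{FR}
proved that $1 - \pi(\simplex) \leq (\ln k + O(1))/k$. De Caen~\cite{deCaen94} conjectured that
$k(1 - \pi(\simplex)) \to \infty$. This was disproved by Pikhurko~\cite{Pikhurko}, who showed that
$1 - \pi(\simplex) = \Theta(1/k)$.

Much less is known in the quasirandom setting. A construction of R\"odl~\cite{Rodl} gives
$\pi_1(K_4^{(3)}) \geq 1/2$, and it extends to give $\pi_{k-2}(\simplex) \geq 1/2$ for all $k$.
Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKLLSW} recently proved that
$\pi_1(K_4^{(3)}) = 1/2$; see also~\cite{Bucic}. Lin, Sun, Wang, and Zhou~\cite{LSWZ}, extending work
of Lamaison~\cite{Lamaison}, reduced the computation of $\pi_{k-2}$ to a problem about palettes and
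found several of its values. For the simplex with $k$ large, we know of no earlier bounds better than
$1/2 \leq \pi_{k-2}(\simplex) \leq 1 - 1/k$. Our main theorem closes this gap.

\begin{thm} \label{thm:main}
  For all sufficiently large $k$,
  \[
    \frac{\ln k - 9 \ln \ln k}{k} \leq 1 - \pi_{k-2}(\simplex) \leq \frac{\ln k + 2}{k}.
  \]
  In addition, $\pi_{k-2}(\simplex) \geq (1 - 1/k)\,k^{-1/(k-1)}$ for every $k \geq 3$, and this
  exceeds $1/2$ for every $k \geq 5$.
\end{thm}

So the growth that de Caen predicted does occur for quasirandom hypergraphs. Our next result shows
that it can occur only near the top of the hierarchy.

\begin{thm} \label{thm:weak}
  For $1 \leq j \leq k-2$,
  \[
    \frac{1}{k} \leq 1 - \pi_j(\simplex) \leq \frac{1}{k}\left( 2 \ln \frac{k}{k-j} + 12 \right).
  \]
  In particular, $1 - \pi_j(\simplex) = \Theta(1/k)$ if $\epsilon>0$ is fixed and
  $j \leq (1-\epsilon)k$.
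\end{thm}

Edges can also be spread evenly by a condition on codegrees. The \emph{codegree Tur\'an density}
$\gamma(F)$ of Mubayi and Zhao~\cite{MZ} is the supremum of all $d$ for which there are arbitrarily
large $n$-vertex $F$-free $k$-graphs with every $(k-1)$-set in at least $dn$ edges. Czygrinow and
Nagle~\cite{CN} conjectured that $\gamma(K_4^{(3)}) = 1/2$. Lower bounds on $\gamma(K_t^{(k)})$ were
given by Lo and Markstr\"om~\cite{LoM} and by Sidorenko~\cite{Sidorenko}, and Lo and Zhao~\cite{LZ}
found the order of $1 - \gamma(K_t^{(k)})$ for fixed $k$ and large $t$. For the simplex we know of no
earlier lower bound above $1/2$.

\begin{thm} \label{thm:codegree}
  Let $1 \leq r \leq k-2$ and $m = \binom{k-1}{r}$. Then, as $k \to \infty$,
  \[
    \binom{k+r-1}{r}^{-1} \leq 1 - \gamma(K_{k+r}^{(k)}) \leq (2 + o(1)) \frac{\ln m}{m}.
  \]
  In particular, $1 - \gamma(K_{k+r}^{(k)}) = k^{-r+o(1)}$ for every fixed $r$.
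\end{thm}

\begin{table}[t]
  \centering
  \small
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|l|l|l|}
    \hline
    Condition & One minus the density of $\simplex$ & Proof \\ \hline
    none & $\Theta(1/k)$ & de Caen~\cite{deCaen83}, Pikhurko~\cite{Pikhurko} \\ \hline
    $j \leq (1-\epsilon)k$ & $\Theta(1/k)$ &
      Theorem~\ref{thm:weak}, Lemma~\ref{lem:Cdensity} \\ \hline
    $j = k-2$ & $(\ln k + O(\ln\ln k))/k$ &
      Theorem~\ref{thm:main}, Lemmas~\ref{lem:embed} and~\ref{lem:Adensity} \\ \hline
    codegree & between $1/k$ and $(2+o(1))(\ln k)/k$ &
      Theorem~\ref{thm:codegree}, Lemma~\ref{lem:Bcodegree} \\ \hline
  \end{tabular}
  \caption{Tur\'an densities of the simplex}
  \label{tab:main}
\end{table}

Table~\ref{tab:main} collects the results for the simplex. We do not determine
$\pi_{k-2}(\simplex)$ exactly for any fixed $k$. A logarithmic gap remains in
Theorem~\ref{thm:codegree}, and Theorem~\ref{thm:weak} leaves the order open when $3 \leq k-j = o(k)$.

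Our constructions rest on the idea that Lenz and Mubayi~\cite{LM} used to separate quasirandom
properties. One colors the subsets of certain sizes at random, and decides whether a $k$-set is an
edge from the colors of its subsets. A test that cannot see one of these colors finds the hypergraph
random, although its edges obey exact constraints. Here the constraint is that no simplex appears.

The harder half of Theorem~\ref{thm:main} says that nothing does better. Any two edges of a simplex
share one $(k-1)$-set, and that set lies in no other edge. So in such a construction the $k+1$ edges
behave like events at the vertices of a complete graph whose edges carry independent variables. We
find the threshold for avoiding such events.

\begin{thm} \label{thm:local}
  Let $N$ be sufficiently large and let $1 \leq Np \leq \ln N - 8 \ln \ln N$. Let $\xi_{uv}=\xi_{vu}$
  be independent finitely valued random variables indexed by the pairs in $[N]$. For each $v \in [N]$,
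  let $A_v$ be an event of probability at most $p$ that is determined by $(\xi_{uv})_{u \neq v}$.
  Then with probability at least $e^{-Np-1}$ none of the events $A_v$ occurs.
\end{thm}

Here the dependency graph is complete, so the local lemma, even in Shearer's optimal
form~\cite{Shearer}, requires $Np < 1$. For other situations in which independent variables allow one
to pass Shearer's bound, see~\cite{HLLWX}. The term $\ln N$ in Theorem~\ref{thm:local} is best
possible. Let each $\xi_{1v}$ be $1$ with probability $p = (\ln N)/(N-1)$ and $0$ otherwise. For
$v \geq 2$ let $A_v$ be the event $\xi_{1v} = 1$, and let $A_1$ be the event that none of these
occurs. Then $\Prob[A_1] \leq 1/N \leq p$, and some $A_v$ always occurs.

Section~\ref{sec:implications} proves Theorem~\ref{thm:local} and shows that dense quasirandom
hypergraphs contain simplices. Section~\ref{sec:constructions} defines and analyzes three
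constructions. Section~\ref{sec:bounds} combines these to prove Theorems~\ref{thm:main},
\ref{thm:weak}, and~\ref{thm:codegree}. A standard regularity lemma is proved in
Appendix~\ref{sec:regularity}.

\section{Implications} \label{sec:implications}

This section contains the results that force a simplex. We use the conventions $0^0 = 1$ and
$0 \ln 0 = 0$, and write $x_+ = \max\{x,0\}$.

\subsection{Coupling}

A sample from a product measure can be conditioned on an event that is not too rare by changing few
coordinates. The coupling below, and the entropy estimate for it, are due to Marton~\cite{Marton}. We
need to separate the changed coordinates into two kinds, so we give the proof.

\begin{lemma} \label{lem:coupling}
  Let $\nu = \nu_1 \times \dots \times \nu_m$ be a product probability measure on a finite set, let
  $\nu(A) > 0$, and let $0 < \delta \leq 1$. There are jointly distributed random vectors $Y$, $Y'$
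  and random sets $I, J \subseteq [m]$ such that $Y$ has law $\nu(\,\cdot \mid A)$, $Y'$ has law
  $\nu$, and
  \begin{itemize}
    \item[(i)] $Y_i = Y'_i$ for every $i \notin I \cup J$,
    \item[(ii)] $\Prob[S \subseteq I \mid Y'] \leq \delta^{|S|}$ for every $S \subseteq [m]$,
    \item[(iii)] $\E|J| \leq 2 \delta^{-2} \ln (1/\nu(A))$.
  \end{itemize}
\end{lemma}

\begin{proof}
We may assume that every point has positive measure. Sample $Y'$ from $\nu$ and then generate
$Y_1, \dots, Y_m$ in order. Given $Y_1, \dots, Y_{i-1}$, let $\tau_i$ be the law of the $i$th
coordinate under $\nu(\,\cdot \mid A)$, conditioned on the earlier coordinates being
$Y_1, \dots, Y_{i-1}$. Put
\[
  \rho_i = \tau_i/\nu_i \qquad \text{and} \qquad q_i = \big(1 - \rho_i(Y'_i)\big)_+.
\]
Using fresh randomness, \emph{reject} $i$ with probability $q_i$. If $i$ is not rejected, set
$Y_i = Y'_i$. Otherwise draw $Y_i$ from the law proportional to $(\tau_i - \nu_i)_+$. The value $Y'_i$
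is independent of the earlier steps, so the law of $Y_i$ given those steps is
$\min\{\tau_i,\nu_i\} + (\tau_i - \nu_i)_+ = \tau_i$. Hence $Y$ has law $\nu(\,\cdot \mid A)$.

Let $J = \{i : q_i > \delta\}$ and let $I$ be the set of rejected indices outside $J$. Then (i)
holds. Given all of $Y'$ and the earlier steps, the probability that $i \in I$ is at most $\delta$,
and this implies (ii).

For (iii), the function $\phi(\rho) = \rho \ln \rho - \rho + 1$ is nonnegative, satisfies
$\phi(1) = \phi'(1) = 0$, and has $\phi'' \geq 1$ on $(0,1]$. Therefore
$(1-\rho)_+^2 \leq 2\phi(\rho)$ for all $\rho \geq 0$, and
\[
  \E[q_i^2 \mid Y_1,\dots,Y_{i-1}] \leq 2 \sum_{\omega} \nu_i(\omega)\, \phi(\rho_i(\omega))
  = 2\, \E[\ln \rho_i(Y_i) \mid Y_1,\dots,Y_{i-1}].
\]
The product $\prod_i \rho_i(Y_i)$ equals $\nu(Y \mid A)/\nu(Y) = 1/\nu(A)$. Thus
$\sum_i \E q_i^2 \leq 2\ln(1/\nu(A))$, and (iii) follows from
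$|J| \leq \delta^{-2} \sum_i q_i^2$.
\end{proof}

\subsection{Avoiding events}

We now prove Theorem~\ref{thm:local}, keeping its notation throughout this subsection. Put
$\kappa = Np$, $\Lambda = \ln N$, and $p_v = \Prob[A_v]$. Let $X$ be the number of events $A_v$ that
occur, and define
\[
  \Phi(z) = \E\big[z^X\big] \qquad \text{for } 0 \leq z \leq 1.
\]
We want a lower bound on $\Phi(0)$. If $X$ were Poisson with mean $\kappa$, we would have
$\Phi' = \kappa\Phi$. The next lemma is a one-sided approximation to this identity. As in the coupling
form of the Stein--Chen method~\cite{BHJ}, we compare the original distribution with the distribution
conditioned on one event.

\begin{lemma} \label{lem:derivative}
  Let $0 < \delta \leq 1$, $0 \leq z \leq 1$, and $y = z + (1-z)\delta$. Then
  \[
    \Phi'(z) \leq \kappa\, \Phi(y) + \frac{6\Lambda^3}{\delta^2 N}.
  \]
\end{lemma}

\begin{proof}
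Differentiating gives
\begin{align} \label{eq:derivative}
  \Phi'(z) = \sum_{v \,:\, p_v > 0} p_v \, \E\big[z^{X-1} \mid A_v\big].
\end{align}
Fix $v$ with $p_v > 0$. Apply Lemma~\ref{lem:coupling} to the variables $(\xi_{uv})_{u \neq v}$ and
the event $A_v$, obtaining $Y$, $Y'$, and $I, J \subseteq [N] \setminus \{v\}$. Independently of
these, sample the vector $R$ of all variables whose index does not contain $v$. Then $(Y',R)$ has the
original law, and $(Y,R)$ has that law conditioned on $A_v$. Let $D$ and $D'$ be the sets of
$u \neq v$ for which $A_u$ occurs in $(Y,R)$ and in $(Y',R)$ respectively.

The event $A_u$ depends only on $R$ and the single coordinate $\xi_{uv}$. So (i) gives
$D' \setminus (I \cup J) \subseteq D$, and hence
\begin{align} \label{eq:split}
  z^{|D|} \leq z^{|D' \setminus I|} + |D' \cap J|.
\end{align}
The first term on the right equals $\prod_{u \in D'} (z + (1-z)\one_{u \in I})$. Expanding this
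product and using (ii), we see that its expectation given $(Y',R)$ is at most $y^{|D'|}$. Moreover
$\E\, y^{|D'|} \leq \Phi(y) + p$, because $|D'|$ is the value of $X$ in $(Y',R)$ unless $A_v$ occurs
there.

For the second term, define $h_{vu}(\omega) = \Prob[u \in J \mid Y'_u = \omega]$. The event
$u \in D'$ is determined by $Y'_u$ and $R$, and $R$ is independent of $(Y',J)$. Therefore
\[
  \Prob[u \in D' \cap J] = \E\big[\one_{A_u} h_{vu}(\xi_{uv})\big],
\]
where the expectation is taken in the original distribution. Set $h_{vu} = 0$ when $p_v = 0$, and put
\[
  Z_u = \sum_{v \neq u} \frac{p_v}{p}\, h_{vu}(\xi_{uv}).
\]
Taking expectations in \eqref{eq:split} and substituting into \eqref{eq:derivative} gives
\begin{align} \label{eq:summed}
  \Phi'(z) \leq \kappa\, \Phi(y) + \kappa p + p \sum_{u} \E[\one_{A_u} Z_u].
\end{align}

It remains to bound the last sum. Since $1/N \leq p \leq 1/e$, we have
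$p_v \ln(1/p_v) \leq p\Lambda$ for all $v$. So (iii) gives
\[
  \sum_u \E Z_u \leq \sum_{v \,:\, p_v>0} \frac{p_v}{p} \cdot 2\delta^{-2} \ln \frac{1}{p_v}
  \leq 2\delta^{-2} N \Lambda.
\]
For fixed $u$, the summands of $Z_u$ are independent and lie in $[0,1]$. Hence
$\E e^{Z_u} \leq e^{2\E Z_u}$. If $p_u > 0$, Jensen's inequality gives
\[
  \E[Z_u \mid A_u] \leq \ln \E\big[e^{Z_u} \mid A_u\big] \leq 2\,\E Z_u + \ln(1/p_u).
\]
Thus $\E[\one_{A_u} Z_u] \leq 2p\,\E Z_u + p\Lambda$ for every $u$. The last two terms of
\eqref{eq:summed} therefore add up to at most
\[
  \kappa p + 4\delta^{-2} \kappa p \Lambda + \kappa p \Lambda
  \leq 6 \delta^{-2} \kappa p \Lambda \leq \frac{6\Lambda^3}{\delta^2 N},
\]
where we used $\kappa p = \kappa^2/N \leq \Lambda^2/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $a = \kappa + 1$ and $\delta = 1/(10\Lambda^2)$. Choose $z \in [0,1]$ to maximize
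$\Phi(z)e^{a(1-z)}$. This function equals $1$ at $z = 1$, so the maximizer satisfies
$\Phi(z) \geq e^{-a}$. It is therefore enough to show that $z = 0$.

Suppose that $z > 0$. Then the derivative of this function at $z$ is nonnegative, which means that
$\Phi'(z) \geq a\Phi(z)$. For $y = z + (1-z)\delta$, maximality also gives
$\Phi(y) \leq e^{a\delta}\Phi(z)$. Dividing the inequality of Lemma~\ref{lem:derivative} by $\Phi(z)$,
we obtain
\[
  \kappa + 1 \leq \kappa e^{a\delta} + \frac{600\, \Lambda^7 e^a}{N}.
\]
Since $a\delta \leq 1/(5\Lambda)$ and $\kappa \leq \Lambda$, the first term on the right is at most
$\kappa + 2/5$. Since $e^a \leq eN/\Lambda^8$, the second is at most $600e/\Lambda$, which is below
$1/2$ for large $N$. This is a contradiction.
\end{proof}

We will use the theorem in a weighted form.

\begin{lemma} \label{lem:weighted}
  Let $N$, $p$, and $\xi_{uv}$ be as in Theorem~\ref{thm:local}. For each $v$, let $W_v$ be a function
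  of $(\xi_{uv})_{u \neq v}$ with values in $[0,1]$ and $\E W_v \leq p$. Then
  $\E \prod_v (1 - W_v) \geq e^{-Np-1}$.
\end{lemma}

\begin{proof}
Take new independent variables $\theta_v$ uniform on $[0,1]$, and let $A_v$ be the event
$\theta_v < W_v$. Only the position of $\theta_v$ among the finitely many values of $W_v$ matters.
Record this position as an extra component of $\xi_{v,v+1}$, with indices modulo $N$, and apply
Theorem~\ref{thm:local}.
\end{proof}

\subsection{Clique discrepancy}

We now pass from independent variables to an arbitrary $(d,\mu,k-2)$-dense hypergraph. The existence
of one simplex could also be deduced from Theorem~\ref{thm:local} and the palette theorem
of~\cite{LSWZ}. We give a direct argument, which also counts the simplices.

Let $V$ be a finite set. Probabilities and expectations over $V^m$ refer to the uniform distribution.
For $x \in V^m$ and $I \subseteq [m]$, let $x_I$ be the tuple of coordinates indexed by $I$, in
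increasing order of index, and let $x^{(i)} = x_{[m] \setminus \{i\}}$. A \emph{cell} is a subset of
$V^k$ of the form
\[
  \big\{x : x_I \in C_I \text{ for all } I \subseteq [k] \text{ with } |I| = k-2\big\},
  \qquad \text{where } C_I \subseteq V^{k-2}.
\]
For a $k$-graph $H$ on $V$, define $f_H : V^k \to \{0,1\}$ by setting $f_H(x) = 0$ if and only if
$\{x_1,\dots,x_k\} \in E(H)$. Our first lemma averages over ordered partitions of the vertex set, in
the manner of~\cite{LM}.

\begin{lemma} \label{lem:cells}
  Let $k \geq 4$, $0 \leq d \leq 1$, and let $H$ be an $n$-vertex $(d,\mu,k-2)$-dense $k$-graph. Then
  every cell $C$ satisfies
  \[
    \E[f_H \one_C] \leq (1-d)\,\Prob[C] + k^k \mu + k^2/n.
  \]
\end{lemma}

\begin{proof}
Choose $\sigma : V \to [k]$ uniformly at random. Let $G_\sigma$ be the $(k-2)$-graph of all sets
$\{x_i : i \in I\}$ such that $|I| = k-2$, $(x_i)_{i \in I} \in C_I$, and $\sigma(x_i) = i$ for all
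$i \in I$. Since $k - 2 \geq 2$, the map $\sigma$ is injective on every member of
$\mathcal{K}_k(G_\sigma)$. So these cliques correspond exactly to the tuples $x \in C$ with
$\sigma(x_i) = i$ for all $i$. A tuple with distinct coordinates meets this last condition with
probability $k^{-k}$.

Apply the density hypothesis to $G_\sigma$ and average over $\sigma$. We find that at most
$(1-d)|C| + k^k \mu n^k$ tuples of $C$ with distinct coordinates are non-edges. At most $k^2 n^{k-1}$
tuples have a repeated coordinate.
\end{proof}

\begin{definition}
  Let $\psi$ be a coloring of $V^{m-1}$. A function on $V^m$ is \emph{$\psi$-measurable} if its value
  at $x$ is determined by $\psi(x^{(1)}), \dots, \psi(x^{(m)})$. Write $\E[f \mid \psi]$ for the
  conditional expectation of $f$ given these $m$ colors. A function $h : V^m \to [0,1]$ has
  \emph{complexity at most $Q$} if it is a convex combination of functions $V^m \to [0,1]$, each of
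  which is measurable with respect to some coloring of $V^{m-1}$ with at most $Q$ colors.
\end{definition}

Taking common refinements of colorings gives the following facts.

\begin{itemize}
  \item[(a)] A product of functions of complexity at most $Q$ and $Q'$ has complexity at most $QQ'$.
  \item[(b)] A function $V^m \to [0,1]$ that does not depend on some coordinate has complexity at most
    $2$, since it is a convex combination of indicator functions that do not depend on that
    coordinate.
  \item[(c)] Suppose that $h : V^m \to [0,1]$ is determined by $s$ functions $V^m \to [L]$, each of
    which fails to depend on some coordinate. Then $h$ has complexity at most $L^s$.
\end{itemize}

The next lemma is a form of the regularity lemmas of Frieze and Kannan~\cite{FK} and Tao~\cite{Tao}.
Its proof is in Appendix~\ref{sec:regularity}.

\begin{lemma} \label{lem:regularity}
  For all $m \geq 2$, $M \geq 1$, $\eta > 0$, and $F : \mathbb{N} \to \mathbb{N}$ there is $L_0$ with
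  the following property. For every finite set $V$ and all $f_1, \dots, f_M : V^m \to [0,1]$, there
  are $L \leq L_0$ and $\psi : V^{m-1} \to [L]$ such that
  \[
    \big| \E\big[ (f_c - \E[f_c \mid \psi])\, h \big] \big| \leq \eta
  \]
  for every $c \in [M]$ and every $h$ of complexity at most $F(L)$.
\end{lemma}

\begin{lemma} \label{lem:embed}
  Let $k$ be sufficiently large, and put $N = k+1$ and $p = (\ln N - 8\ln\ln N)/N$. For every $d$ with
  $1-p < d \leq 1$ there are $\mu > 0$ and $n_0$ such that every $(d,\mu,k-2)$-dense $k$-graph on
  $n \geq n_0$ vertices contains at least $\frac12 e^{-Np-1} n^{k+1}$ labeled copies of $\simplex$.
\end{lemma}

\begin{proof}
Let $\alpha = p - (1-d) > 0$ and $\beta = e^{-Np-1}$. Choose $\epsilon > 0$ so small that
\begin{align} \label{eq:epsilon}
  \beta(1 - 3N\epsilon/\alpha) - (N+1)\epsilon \geq \beta/2.
\end{align}
For each $M$, let $\eta(M) = \epsilon N^{-2} M^{-N^2}$. Let $L_0(M)$ be the constant of
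Lemma~\ref{lem:regularity} for $m = k-1$, $M$ functions, error $\eta(M)$, and
$F_2(L) = 2^{N^2} L^{k^2}$. Let $M_0$ be the constant of Lemma~\ref{lem:regularity} for $m = k$, one
function, error $\epsilon$, and $F_1(M) = 2^k + L_0(M)^{k^2}$. Finally, choose $\mu$ and $n_0$ so that
\begin{align} \label{eq:mu}
  L_0(M)^{k^2} \big(k^k \mu + k^2/n_0\big) \leq \epsilon \qquad \text{for all } M \leq M_0.
\end{align}

Let $H$ be as in the statement, with vertex set $V$, and write $f = f_H$. The number of labeled
simplices in $H$ is $t\,n^{k+1}$, where
\[
  t = \E_{u \in V^N} \prod_{i=1}^N \big(1 - f(u^{(i)})\big).
\]
Apply Lemma~\ref{lem:regularity} to $f$ with $F_1$. This gives a coloring $\chi : V^{k-1} \to [M]$
with $M \leq M_0$. Write
\[
  g(x) = \E[f \mid \chi](x) = W\big(\chi(x^{(1)}), \dots, \chi(x^{(k)})\big),
  \qquad \text{where } W : [M]^k \to [0,1].
\]
Next apply Lemma~\ref{lem:regularity} to the $M$ functions $\one_{\chi = c}$ with $F_2$. This gives
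$\psi : V^{k-2} \to [L]$ with $L \leq L_0(M)$. Put $\lambda_c = \E[\one_{\chi = c} \mid \psi]$. For
each $y \in V^{k-1}$, the numbers $\lambda_c(y)$ form a probability distribution on $[M]$. Define
\[
  P(x) = \sum_{c \in [M]^k} W(c) \prod_{i=1}^k \lambda_{c_i}(x^{(i)})
  \qquad \text{and} \qquad C = \{x \in V^k : P(x) > p\}.
\]
Membership of $x$ in $C$ is determined by the colors $\psi(x_J)$ with $|J| = k-2$. So $C$ is a
disjoint union of at most $L^{k^2}$ cells, and by (c) the function $\one_C$ has complexity at most
$L^{k^2}$.

\medskip
\noindent\textbf{Claim 1.} Let either $m = k$ and $h = \one_C$, or $m = k+1$ and $h = 1$. Let $I$ range
over the $(k-1)$-subsets of $[m]$. For every choice of colors $c_I \in [M]$,
\[
  \Big| \E_{x \in V^m}\Big[ h(x) \prod_I \one_{\chi = c_I}(x_I) \Big]
      - \E_{x \in V^m}\Big[ h(x) \prod_I \lambda_{c_I}(x_I) \Big] \Big|
  \leq \epsilon M^{-N^2}.
\]

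\begin{proof}
There are fewer than $N^2$ factors, and we replace them one at a time. When replacing the factor
indexed by $I$, fix the coordinates outside $I$ and regard everything as a function of $x_I$. Every
other factor fails to depend on some coordinate in $I$, and so does every color $\psi(x_J)$ with
$|J| = k-2$. By (a), (b), and (c), the product of $h$ and the other factors has complexity at most
$F_2(L)$. So each replacement changes the expectation by at most $\eta(M)$.
\end{proof}

\noindent\textbf{Claim 2.} $\Prob[C] \leq 3\epsilon/\alpha$.

\begin{proof}
By the choice of $\chi$, we have $\E[f\one_C] \geq \E[g\one_C] - \epsilon$. Summing Claim~1 for
$m = k$ over all color patterns, with weights $W(c)$, gives
$\E[g\one_C] \geq \E[P\one_C] - \epsilon$. Hence $\E[f\one_C] \geq p\,\Prob[C] - 2\epsilon$. On the
other hand, Lemma~\ref{lem:cells} and \eqref{eq:mu} give
$\E[f\one_C] \leq (1-d)\Prob[C] + \epsilon$.
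\end{proof}

We can now estimate $t$. Replace $f$ by $g$ in its $N$ factors, one at a time. When $u_i$ is fixed,
the product of the factors other than the $i$th has complexity at most $2^k$ as a function of
$u^{(i)}$, by (a) and (b). Therefore
\[
  t \geq \E_u \prod_{i=1}^N \big(1 - g(u^{(i)})\big) - N\epsilon.
\]
For each $u \in V^N$, take independent colors $\xi_{ij}$ indexed by the pairs in $[N]$, with
\[
  \Prob[\xi_{ij} = c] = \lambda_c\big(u_{[N] \setminus \{i,j\}}\big).
\]
Let $W_i = W((\xi_{ij})_{j \neq i})$, where the arguments are listed in increasing order of $j$. There
are at most $M^{N^2}$ color patterns, so Claim~1 for $m = k+1$ gives
\[
  t \geq \E_u\, \E_\xi \prod_{i=1}^N (1 - W_i) - (N+1)\epsilon.
\]
Now $\E_\xi W_i = P(u^{(i)})$. By Claim~2, with probability at least $1 - 3N\epsilon/\alpha$ none of
the tuples $u^{(i)}$ lies in $C$. For every such $u$, Lemma~\ref{lem:weighted} shows that the inner
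expectation is at least $\beta$. By \eqref{eq:epsilon}, it follows that $t \geq \beta/2$.
\end{proof}

\section{Constructions} \label{sec:constructions}

We define three random $k$-graphs on the ordered vertex set $[n]$. In this section all parameters
other than $n$ are fixed. We use the following inequality of McDiarmid~\cite{McDiarmid}.

\begin{lemma} \label{lem:mcdiarmid} \textbf{(Bounded Differences Inequality)}
  Let $Z$ be a function of finitely many independent random variables, and suppose that changing the
  $i$th variable changes $Z$ by at most $c_i$. Then for all $a > 0$,
  \[
    \Prob\big[|Z - \E Z| > a\big] \leq 2\exp\Big(-2a^2 \Big/ \sum_i c_i^2\Big).
  \]
\end{lemma}

\begin{defofA}
  Let $0 < q < 1$. Mark each $(k-1)$-subset of $[n]$ independently with probability $q$. A $k$-set $T$
  is an edge if $T \setminus \{\min T\}$ is unmarked and some other $(k-1)$-subset of $T$ is marked.
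\end{defofA}

The second construction takes the sum of two random colors exactly as in the hypergraph
$B_{\vec{\pi}}$ of~\cite{LM} with $\vec{\pi} = (r,k-r)$. It then deletes the sets that miss a color.
Kim and Roush~\cite{KR} and Frankl and R\"odl~\cite{FR} used such a deletion for colorings of
vertices.

\begin{defofB}
  Let $1 \leq r \leq k-2$ and $\ell \geq 2$. Give each $r$-set $R$ a color
  $a(R) \in \mathbb{Z}_\ell$ and each $(k-r)$-set $S$ a color $b(S) \in \mathbb{Z}_\ell$, all
  uniformly and independently. Split a $k$-set $T$ into the set $T_1$ of its first $r$ vertices and
  the set $T_2$ of its last $k-r$ vertices. Then $T$ is an edge if $a(T_1) + b(T_2) \neq 0$ and $b$
  takes all $\ell$ values on the $(k-r)$-subsets of $T$.
\end{defofB}

The third construction is Pikhurko's recursion~\cite{Pikhurko}, arranged so that every random choice
is attached to a set with more than $j$ vertices.

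\begin{defofC}
  Let $1 \leq j \leq k-2$, and let $h \geq 0$ be the largest integer with
  $2^h \leq \min\{k-j-1, k/2\}$. For $0 \leq i \leq h$, put $m_i = k - 2^i$. Define
  \begin{align*}
    I_h &= \{1, \dots, m_h + 1\}, & c_h &= \ln(k/2^h), \\
    I_i &= \{m_{i+1} + 2, \dots, m_i + 1\}, & c_i &= 1 \qquad (0 \leq i < h).
  \end{align*}
  Mark each $m_i$-set independently with probability $q_i = 1 - e^{-c_i/|I_i|}$. A $k$-set
  $T = \{t_1 < \dots < t_k\}$ is \emph{good at level $i$} if
  $\{t_1, \dots, t_{m_i+1}\} \setminus \{t_a\}$ is marked for some $a \in I_i$. The set $T$ is an edge
  unless one of the following holds.
  \begin{itemize}
    \item[(1)] $T$ is good at no level.
    \item[(2)] For some $i$, the set $\{t_1, \dots, t_{m_i}\}$ is marked and $T$ is good at no level
      larger than $i$.
  \end{itemize}
\end{defofC}

\subsection{Absence of cliques}

\begin{lemma} \label{lem:free}
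  For every outcome of the random choices, $A(n,q)$ and $C_j(n)$ contain no $\simplex$, and
  $B_{r,\ell}(n)$ contains no $K_{k+r}^{(k)}$.
\end{lemma}

\begin{proof}
Let $U$ be a set of $k+1$ vertices of $A(n,q)$, and let $T = U \setminus \{\min U\}$. If $T$ is an
edge, then $T \setminus \{u\}$ is marked for some $u \in T$. This marked set is obtained from
$U \setminus \{u\}$ by removing its least vertex. So $U \setminus \{u\}$ is not an edge.

Let $U$ be a set of $k+r$ vertices of $B_{r,\ell}(n)$. Let $R$ consist of its first $r$ vertices, and
let $T = U \setminus R$. If $T$ is an edge, then some $(k-r)$-set $S \subseteq T$ has $b(S) = -a(R)$.
So $R \cup S$ is not an edge.

Let $U = \{u_1 < \dots < u_{k+1}\}$ be a set of vertices of $C_j(n)$, and let
$T = \{u_1, \dots, u_k\}$. If $T$ is an edge, then it is good at some level. Let $i$ be the largest
such level, let $a \in I_i$ be a witness, and put $T' = U \setminus \{u_a\}$. The first $m_i$ vertices
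of $T'$ form a marked set. If $i < h$, then $a \geq m_{i+1} + 2$, so $T$ and $T'$ have the same first
$m_{i+1} + 1$ vertices. These vertices determine goodness at all levels larger than $i$. Hence $T'$
satisfies (2) and is not an edge.
\end{proof}

\subsection{Clique discrepancy}

As in~\cite{LM}, the point is that there are too few $j$-graphs to detect random choices made on
larger sets.

\begin{lemma} \label{lem:quasirandom}
  Suppose that the subsets of $[n]$ with sizes between $j+1$ and $k$ carry independent random
  variables. Let $H$ be a random $k$-graph in which each $k$-set is an edge with probability $d$,
  depending only on the variables carried by its subsets. Then for every $\mu > 0$, with probability
  tending to one, every $j$-graph $G$ on $[n]$ satisfies
  \[
    \big|\, |E(H) \cap \mathcal{K}_k(G)| - d\,|\mathcal{K}_k(G)| \,\big| \leq \mu n^k.
  \]
\end{lemma}

\begin{proof}
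Fix $G$. The variable on an $m$-set affects at most $n^{k-m}$ of the $k$-sets, and
\[
  \sum_{m=j+1}^k n^m \cdot n^{2(k-m)} \leq k\, n^{2k-j-1}.
\]
By Lemma~\ref{lem:mcdiarmid}, the inequality fails for $G$ with probability at most
$2\exp(-2\mu^2 n^{j+1}/k)$. There are at most $2^{n^j}$ choices of $G$.
\end{proof}

\begin{lemma} \label{lem:Adensity}
  Each $k$-set is an edge of $A(n,q)$ with probability $(1-q) - (1-q)^k$.
\end{lemma}

\begin{proof}
The set $T \setminus \{\min T\}$ is unmarked with probability $1-q$. Independently, one of the other
$k-1$ subsets is marked with probability $1 - (1-q)^{k-1}$.
\end{proof}

\begin{lemma} \label{lem:Cdensity}
  Each $k$-set is an edge of $C_j(n)$ with the same probability $d$, and
  \[
    1 - d \leq \frac{1}{k}\left(2\ln\frac{k}{k-j} + 12\right).
  \]
\end{lemma}

\begin{proof}
The rule depends only on the order of the vertices of $T$, so the probability is the same for all $T$.
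The set $T$ fails to be good at level $i$ with probability $(1-q_i)^{|I_i|} = e^{-c_i}$. Different
levels use sets of different sizes, so they are independent. Also $q_i \leq c_i/|I_i|$, where
$|I_h| \geq k/2$ and $|I_i| = 2^i$ for $i < h$.

It follows that (1) has probability $(2^h/k)e^{-h} \leq 1/k$. Condition (2) has probability at most
$2c_h/k$ for $i = h$. For $i < h$, it has probability at most
\[
  \frac{2^h}{k}\, e^{-(h-1-i)}\, 2^{-i} = \frac{2}{k}\left(\frac{2}{e}\right)^{h-1-i}.
\]
Since $2/(1 - 2/e) < 8$, we obtain $1 - d \leq (2c_h + 9)/k$. The maximality of $h$ gives
$2^h \geq (k-j)/4$, so $2c_h \leq 2\ln(k/(k-j)) + 3$.
\end{proof}

\subsection{Codegree}

\begin{lemma} \label{lem:Bcodegree}
  Let $m = \binom{k-1}{r}$ and $\theta = 1/\ell + \ell e^{-m/\ell}$. For every $\epsilon > 0$, with
  probability tending to one, every $(k-1)$-set lies in at least $(1 - \theta - \epsilon)n$ edges of
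  $B_{r,\ell}(n)$.
\end{lemma}

\begin{proof}
Fix a $(k-1)$-set $S$ and condition on the colors of all its subsets. For $w \notin S$, whether
$T = S \cup \{w\}$ is an edge now depends only on the colors of the subsets of $T$ that contain $w$.
These families of subsets are disjoint for different $w$, so the resulting events are independent.

Exactly one of $T_1$ and $T_2$ contains $w$, and its color is still uniform. So
$a(T_1) + b(T_2) = 0$ with probability $1/\ell$. There are $\binom{k-1}{k-r-1} = m$ subsets of $T$ of
size $k-r$ that contain $w$. The probability that $b$ misses some value on these is at most
$\ell(1 - 1/\ell)^m \leq \ell e^{-m/\ell}$. Thus $T$ is an edge with probability at least $1 - \theta$.

For large $n$, Lemma~\ref{lem:mcdiarmid} shows that $S$ lies in fewer than $(1-\theta-\epsilon)n$
edges with probability at most $2e^{-\epsilon^2 n/2}$. A union bound over the at most $n^{k-1}$ sets
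$S$ finishes the proof.
\end{proof}

\section{The bounds in Table~\ref{tab:main}} \label{sec:bounds}

We now assemble the three theorems. By letting $\mu$ tend to zero slowly in
Lemma~\ref{lem:quasirandom}, each of the two constructions to which it applies yields a sequence
satisfying \cd{$j$} for the relevant $d$ and $j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $k$, Lemma~\ref{lem:embed} gives
\[
  1 - \pi_{k-2}(\simplex) \geq \frac{\ln(k+1) - 8\ln\ln(k+1)}{k+1}
  \geq \frac{\ln k - 9\ln\ln k}{k}.
\]
For the other direction, let $k \geq 3$. Apply Lemmas~\ref{lem:free}, \ref{lem:quasirandom},
and~\ref{lem:Adensity} to $A(n,q)$ with $j = k-2$. They give
\[
  \pi_{k-2}(\simplex) \geq \max_{0 < y < 1} \,(y - y^k) = \left(1 - \frac{1}{k}\right) k^{-1/(k-1)}.
\]
The maximum increases with $k$, and for $k = 5$ it is larger than $0.53$. Finally,
\[
  1 - \left(1 - \frac{1}{k}\right) k^{-1/(k-1)} \leq \frac{1}{k} + \frac{\ln k}{k-1}
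  \leq \frac{\ln k + 2}{k}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The first inequality follows from $\pi_j(\simplex) \leq \pi(\simplex)$ and de Caen's
bound~\cite{deCaen83} that $\pi(\simplex) \leq 1 - 1/k$. For the second, the sets that can be marked in
$C_j(n)$ have size at least $k - 2^h \geq j+1$. So Lemmas~\ref{lem:free}, \ref{lem:quasirandom},
and~\ref{lem:Cdensity} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codegree}]
The first inequality is the usual greedy bound. A set of at most $k+r-1$ vertices has at most
$s = \binom{k+r-1}{r}$ subsets of size $k-1$. If every $(k-1)$-set lies in at least
$(1 - 1/s + \epsilon)n$ edges and $n$ is large, then every clique on at most $k+r-1$ vertices extends
by one more vertex.

For the second inequality, note that $m \geq k-1$ tends to infinity, and take
$\ell = \lfloor m/(2\ln m) \rfloor$. Then
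\[
  \frac{1}{\ell} + \ell e^{-m/\ell} \leq \frac{1}{\ell} + \frac{1}{m} = (2 + o(1))\frac{\ln m}{m}.
\]
Now apply Lemmas~\ref{lem:free} and~\ref{lem:Bcodegree} to $B_{r,\ell}(n)$.
\end{proof}

\appendix

\section{Regularity} \label{sec:regularity}

The argument below is the energy increment method of~\cite{FK,Tao}. We include it because
Lemma~\ref{lem:regularity} is stated in a slightly different form from the results in those papers.

\begin{proof}[Proof of Lemma~\ref{lem:regularity}]
Define the \emph{energy} of a coloring $\psi$ to be $\sum_c \|\E[f_c \mid \psi]\|_2^2$. It lies in
$[0,M]$. Begin with the constant coloring and $L = 1$.

Suppose that the current coloring $\psi : V^{m-1} \to [L]$ violates the conclusion for some $c$ and
$h$. By convexity, we may assume that $h$ is measurable with respect to a single coloring $\psi'$ with
at most $F(L)$ colors. Let $\psi^* = (\psi,\psi')$, viewed as a coloring with $L F(L)$ colors. Since $h$
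is $\psi^*$-measurable and $|h| \leq 1$,
\[
  \eta < \big| \E\big[ (\E[f_c \mid \psi^*] - \E[f_c \mid \psi])\, h \big] \big|
  \leq \big\| \E[f_c \mid \psi^*] - \E[f_c \mid \psi] \big\|_2.
\]
By the Pythagorean theorem, replacing $\psi$ with $\psi^*$ increases the $c$th term of the energy by
more than $\eta^2$ and decreases no other term. So the process stops after at most $M/\eta^2$ steps.
The final value of $L$ is bounded in terms of $M$, $\eta$, and $F$.
\end{proof}

\end{document}
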